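\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{parskip,enumitem,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=3pt,itemsep=3pt,parsep=0pt}

\theoremstyle{plain}
\newtheorem{Le}{Lemma}[subsection]
\newtheorem{Th}[Le]{Theorem}
\newtheorem*{Q}{Question}
\newtheorem*{T}{Main Theorem}
\newtheorem*{PropA}{Proposition A}
\newtheorem*{PropB}{Proposition B}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Afp}{\mathbb{A}_f^p}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\nub}{\overline{\nu}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Eell}{\mathcal{E}_{\mathrm{ell}}}
\DeclareMathOperator{\tr}{tr}
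\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\SO}{SO}

\title{The stable trace formula for Newton strata\\ by interpolation of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider a Shimura variety of abelian type with hyperspecial level at $p$. Kelkar expressed the Lefschetz numbers of Frobenius--Hecke correspondences on one Newton stratum through elliptic stable distributions on endoscopic groups, by going through the Langlands--Kottwitz method with a condition on the isocrystal. We give a short proof of the same theorem that does not repeat the point count or the stabilization. For a fixed correspondence, the Lefschetz number of a stratum is a finite linear combination of Lefschetz numbers of the whole variety with other coefficient systems. The known formula for the whole variety then gives the result.
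\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{General context and motivation}
At a prime of good reduction, the special fibre of a Shimura variety is divided into Newton strata, on each of which the isocrystal with additional structure is constant \cite{Ko85,RR}. For the whole special fibre, the Langlands--Kottwitz method writes the traces of Frobenius--Hecke correspondences in terms of stable trace formulas. This is due to Kottwitz \cite{Ko90,Ko92} for PEL types A and C, and to Kisin--Shin--Zhu \cite{KSZ} for abelian type.

Kret \cite{Kr13,Kr12} isolated a single stratum by truncating the test function at $p$ according to slopes, and Liu \cite{Liu} treated further cases without endoscopy. Igusa varieties satisfy parallel stable formulas \cite{Sh,BMS}. The general formula for one Newton stratum, with a criterion for the endoscopic groups that can occur, is the main theorem of Kelkar \cite{Kel}. The proof in \cite{Kel}, the only one we know of, goes back inside the point count of \cite{KSZ}. It keeps the Kottwitz triples with the given isocrystal, and carries this restriction through the prestabilization and the stabilization.

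\begin{Q}
Can the formula for a stratum be deduced from the formula for the whole variety, without reworking the proof of the latter?
\end{Q}

We show that it can, if all coefficient systems are used at once.

\subsection{Statement of main result}
The notation is explained in Section \ref{details}.

\begin{T}[Kelkar]
Let $(G,X)$ be a Shimura datum of abelian type. Assume that
\begin{enumerate}
\item the derived group $G^{\der}$ is simply connected;
\item the centre of $G$ has the same split rank over $\QQ$ as over $\RR$.
\end{enumerate}
Let the level be $K^pK_p$, with $K_p$ hyperspecial and $K^p$ sufficiently small, and let $f^p$ be a compactly supported $K^p$-bi-invariant function on $G(\Afp)$. There is an $n_0$ such that for all $n\ge n_0$, all $b\in B(G_{\QQ_p},\mu_h^{-1})$ and all algebraic representations $\xi$ of $G$,
\begin{multline*}
\sum_i(-1)^i\tr\bigl(\Frob_q^n\times f^p\mid H^i_c(\Sb_{K^p}(b)_{\overline{\FF}_q},\cF_\xi)\bigr)\\
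=\sum_{\cH\in\Eell(G)_b}\iota(G,H)\,\ST_e^H\bigl(h^p\cdot h_p\chi^{\cH}_{b,n}\cdot h_{\infty,\xi}\bigr).
\end{multline*}
\end{T}

The idea is as follows. Fix $n$ and $f^p$, and view the two sides of the formula for the whole variety as functions of $\xi$. Each is a finite sum of terms $w\cdot\tr\xi(g)$, where $w\in\CC$ and $g\in G(\CC)$ do not depend on $\xi$. On both sides, the terms that belong to $b$ can be recognized from the $p$-adic valuations of the eigenvalues of $g$. Only finitely many $g$ occur, so some linear combination of characters equals $1$ on these terms and $0$ on the others. Tensoring $\xi$ with that combination gives the theorem.

Thus no Langlands--Rapoport parametrization, Kottwitz invariant or transfer factor has to be handled, and no result of \cite{Kel} is used. The main input is the formula for the whole variety, which says nothing about strata. We also quote Deligne's conjecture and a theorem of Kisin on Frobenius elements in the Hodge type case. Both belong to the foundations of \cite{KSZ}, and hence already to those of \cite{Kel}.

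Varying the weight in order to separate conjugacy classes is an old device. It underlies Birch's use of the Eichler--Selberg formula \cite{Bi} and the computation of masses by Chenevier--Ta\"ibi \cite[\S3]{CT}. We have not seen it applied to the present problem. The sources of the local arguments are named in Section \ref{proofs}.

\subsection{Further details on main result}\label{details}

\subsubsection{Setup}
\begin{itemize}
\item Let $L=W(\overline{\FF}_p)[1/p]$, with Frobenius $\sigma$, and let $\QQ_{p^j}$ be the fixed field of $\sigma^j$. For a point $\delta$ of a $\QQ_p$-group with values in $\QQ_{p^j}$, put $N\delta=\delta\sigma(\delta)\cdots\sigma^{j-1}(\delta)$.
\item Fix a prime $\ell\ne p$ and embeddings $\overline{\QQ}\subset\CC$, $\overline{\QQ}_\ell\subset\CC$ and $\overline{\QQ}\subset\overline{\QQ}_p\subset\overline L$. We identify $\overline L$ with $\CC$ by an isomorphism of abstract fields over $\overline{\QQ}$. This gives a valuation $\val:\CC^\times\to\QQ$ with $\val(p)=1$.
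\item Let $M$ be a connected reductive group with maximal torus $T$ and absolute Weyl group $\Omega_M$. Then $\cN(M)=X_*(T)_\QQ/\Omega_M$ is the set of geometric conjugacy classes of rational cocharacters, and $\pi_1(M)$ is $X_*(T)$ modulo the coroot lattice. The image of $\nu\in\cN(M)$ in $\cN(M^{\ad})$ is written $\nu^{\ad}$.
\item If $M$ is defined over $\QQ_p$, then $B(M)$ is the set of $\sigma$-conjugacy classes $[\delta]$ in $M(L)$. It carries the Newton map $\nub$ to $\cN(M)$ and the Kottwitz map $\kappa$ to the Galois coinvariants of $\pi_1(M)$.
\end{itemize}

\subsubsection{Newton strata and Lefschetz numbers}
Write $K_p=\mathcal G(\ZZ_p)$ with $\mathcal G$ reductive. Let $\FF_q$ be the residue field of the reflex field at the chosen place above $p$. Let $\Sb_{K^p}$ be the special fibre of the canonical integral model \cite{Ki10,KMP}, and put
\[
\cS_G=\varprojlim_{K^p}\Sb_{K^p}(\overline{\FF}_p).
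\]
The group $G(\Afp)$ acts on this set on the right. When $\FF_q\subset\FF_{p^j}$, the action commutes with the $p^j$-power Frobenius map $\Phi_j$. Unless we say otherwise, $j$ is given by $p^j=q^n$.

Each $x\in\cS_G$ has a class $b_x$ in Kottwitz's finite set $B(G_{\QQ_p},\mu_h^{-1})$, where $\mu_h$ is the Hodge cocharacter. On this set $\kappa$ is constant, equal to the image of $\mu_h^{-1}$. The map $x\mapsto b_x$ is $G(\Afp)$-invariant, and its fibres define the locally closed $\FF_q$-subschemes $\Sb_{K^p}(b)$ \cite[\S2]{SZ}.

A representation $\xi$ of $G$ over $\overline{\QQ}_\ell$, which we also view over $\CC$, defines a local system $\cF_\xi$. We write $c_b(\xi)$ for the left side of the Main Theorem, in which $\Frob_q$ is the geometric Frobenius. We write $c(\xi)$ for the same trace on all of $\Sb_{K^p}$. Every expression is understood to be additive in $\xi$.

\subsubsection{The endoscopic terms}
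Let $\Eell(G)$ be the set of classes of elliptic endoscopic triples $\cH=(H,s,\eta)$. Such a triple singles out the \emph{admissible} isomorphisms $i:T_H\to T$ from maximal tori of $H$ to maximal tori of $G$ \cite[\S3.1]{Ko86}. They are unique up to conjugacy, and they carry roots and coroots of $H$ to roots and coroots of $G$. They therefore induce Galois-equivariant maps
\[
\gamma_H\longmapsto\gamma_H^G,\qquad f^{\cH}:\cN(H)\to\cN(G),\qquad\psi^{\cH}:\pi_1(H)\to\pi_1(G),
\]
where, for $\gamma_H\in T_H(\CC)$, we let $\gamma_H^G$ be the $G(\CC)$-conjugacy class of $i(\gamma_H)$. The element $\gamma_H$ is \emph{$(G,H)$-regular} if every root of $G$ that is trivial on $i(\gamma_H)$ comes from $H$. The following two definitions are those of \cite{Kel}.
\begin{itemize}
\item $\Eell(G)_b$ is the set of $\cH$ for which some $b_H\in B(H_{\QQ_p})$ satisfies
\begin{equation}\label{criterion}
f^{\cH}(\nub(b_H))=\nub(b),\qquad\psi^{\cH}(\kappa(b_H))=\kappa(b).
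\end{equation}
\item $\chi^{\cH}_{b,n}$ is the indicator function of $\{g\in H(\QQ_p): f^{\cH}(\nub([g]))=j\,\nub(b)\}$.
\end{itemize}
The constant $\iota(G,H)$ and the functions $h^p$, $h_p$, $h_{\infty,\xi}$ on $H(\Afp)$, $H(\QQ_p)$, $H(\RR)$ are those of \cite[\S7]{Ko90}. Only $h_{\infty,\xi}$ depends on $\xi$, and it has the central character prescribed by $\xi$. We take the functions to be zero if $H$ is ramified at $p$ or if the elliptic maximal tori of $G_\RR$ do not come from $H_\RR$. Finally,
\[
\ST_e^H(h)=\tau(H)\sum_{\gamma_H}\bigl|(H_{\gamma_H}/H_{\gamma_H}^0)(\QQ)\bigr|^{-1}\SO_{\gamma_H}(h).
\]
Here $\tau(H)$ is the Tamagawa number, and $\gamma_H$ runs over the elliptic semisimple stable classes in $H(\QQ)$. The stable orbital integral $\SO_{\gamma_H}$ is the product of its factors over $\Afp$, $\QQ_p$ and $\RR$.

\subsubsection{Recognizing the stratum}
Let $M$ be connected reductive and $g\in M(\CC)$. Choose a maximal torus $T$ containing the semisimple part $g_s$, and define $m_g\in X_*(T)_\QQ$ by
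\[
\langle\lambda,m_g\rangle=\val\lambda(g_s)\qquad(\lambda\in X^*(T)).
\]
The \emph{slope} $\slp(g)\in\cN(M)$ is the class of $m_g$. Define $\varepsilon_b:G(\CC)\to\{0,1\}$ by
\[
\varepsilon_b(g)=1\iff\slp(g)^{\ad}=j\,\nub(b)^{\ad}.
\]
This one class function selects the right terms on both sides of the trace formula.

\begin{PropA}
Let $x\in\cS_G$ and $\gamma\in G(\Afp)$ satisfy $\Phi_j(x)\gamma=x$, and let $\gamma_\ell\in G(\QQ_\ell)\subset G(\CC)$ be the component of $\gamma$ at $\ell$. Then $\varepsilon_b(\gamma_\ell)=1$ if and only if $b_x=b$.
\end{PropA}

\begin{PropB}
Let $\cH\in\Eell(G)$, and let $\gamma_H\in H(\QQ_p)$ be semisimple and $(G,H)$-regular with $\SO_{\gamma_H}(h_p)\ne0$. Then $\varepsilon_b(\gamma_H^G)=\chi^{\cH}_{b,n}(\gamma_H)$. If this common value is $1$, then $\cH\in\Eell(G)_b$.
\end{PropB}

\subsection{Example: $\mathrm{GL}_2$}
Take a modular curve and $f^p=\mathbf 1_{K^p}$. The fixed points are elliptic curves over $\FF_{p^n}$ with level structure. The trace of Frobenius $t$ of such a curve is an integer with $t^2\le4p^n$, and the curve is supersingular exactly when $p\mid t$. Choose a polynomial $P$ such that, for these finitely many integers, $P(t^2/p^n)$ is $1$ if $p\mid t$ and $0$ otherwise. The class function $P(\tr^2/\det)$ is a linear combination of the characters of $\rho_k=\mathrm{Sym}^{2k}\otimes\det^{-k}$, say with coefficients $a_k$. The number of supersingular points over $\FF_{p^n}$ is then $\sum_ka_k\,c(\rho_k)$. Each $c(\rho_k)$ is a trace on the cohomology of the whole curve, in weight $2k+2$.

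\subsection*{Structure of the text}
Section \ref{prelim} states the results that we quote. Section \ref{proofs} proves the two propositions and the smoothness of $\chi^{\cH}_{b,n}$. Section \ref{mainproof} proves the Main Theorem.

\section{Preliminaries}\label{prelim}

\subsection{Review of isocrystals}
Let $M$ be a connected reductive group over $\QQ_p$.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} An element $\delta\in M(L)$ has a rational cocharacter $\nu_\delta$, with class $\nub([\delta])$. In every representation $V$ over $\QQ_p$, it induces the slope grading of the isocrystal $(V\otimes L,\delta\sigma)$. One has $\nu_{c^{-1}\delta\sigma(c)}=\Int(c^{-1})\circ\nu_\delta$ for $c\in M(L)$. Both $\nu_\delta$ and $\kappa$ are functorial in $M$. See \cite[\S4]{Ko85} and \cite[\S1]{RR}.
\item\label{I2} A class $b\in B(M)$ is determined by $\nub(b)$ and $\kappa(b)$ \cite[4.13]{Ko97}. Moreover $\kappa(b)$ determines the image of $\nub(b)$ in $\pi_1(M)_\QQ$ \cite[Thm.~1.15]{RR}.
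\item\label{I3} $M$ has an elliptic maximal torus over $\QQ_p$ \cite[Thm.~6.21]{PR}. If $T$ is one and $\nu_\delta$ is central in $M$, then $\delta$ is $\sigma$-conjugate to an element of $T(L)$ \cite[Prop.~5.3]{Ko85}.
\item\label{I4} Every $M$-torsor over $L$ has an $L$-point \cite[Thm.~1.9]{St}.
\end{enumerate}

\begin{Le}\label{adjoint}
If $b,b'\in B(M)$ satisfy $\kappa(b)=\kappa(b')$ and $\nub(b)^{\ad}=\nub(b')^{\ad}$, then $b=b'$.
\end{Le}
\begin{proof}
This follows from \ref{I2}, since $\cN(M)=\cN(M^{\ad})\times\pi_1(M)_\QQ$.
\end{proof}

\subsection{Review of integral models}\label{models}

\textbf{Hodge type.} Let $(G_1,X_1)$ be of Hodge type, with $G_1\subset\mathrm{GSp}(V)$ and hyperspecial level at $p$; see \cite[\S\S1.3, 2.1]{Ki17}. A point $x\in\cS_{G_1}$ gives an abelian variety $A_x$ up to prime-to-$p$ isogeny, together with an isomorphism $\alpha_x$ from $V\otimes\Afp$ to its rational prime-to-$p$ Tate module. The point $xg$ gives $(A_x,\alpha_x\circ g)$.

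Fix a small level $K_1^p$, and suppose that the image of $x$ at this level is $\FF_{p^j}$-rational. Then $A_x$ is defined over $\FF_{p^j}$, and there are two Frobenius elements.
\begin{itemize}
\item The geometric Frobenius on the Tate module corresponds under $\alpha_x$ to an element $k\in K_1^p$, which satisfies $\Phi_j(x)k=x$.
\item The Frobenius on the dual of $H^1_{\mathrm{cris}}(A_x)[1/p]$, in a trivialization respecting the crystalline tensors, is $\delta_x\sigma$ with $\delta_x\in G_1(\QQ_{p^j})$. By definition $b_x=[\delta_x]$.
\end{itemize}

\begin{Th}[{Kisin \cite[Cor.~2.3.1]{Ki17}}]\label{kisin}
If $j$ is sufficiently divisible, then some element of $G_1(\QQ)$ is conjugate to $k_\ell$ in $G_1(\overline{\QQ}_\ell)$ and to $N\delta_x$ in $G_1(\overline{\QQ}_p)$.
\end{Th}

The paper \cite{Ki17} assumes $p>2$, but the theorem holds for every $p$. Indeed, it depends only on the isogeny class of $x$, and every isogeny class contains the reduction of a special point \cite[Thm.~5.7.6]{KSZ}. At such a point it is a standard fact of complex multiplication, written out for example in \cite[Lemma~5.7]{HKKP}.

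\textbf{Abelian type.} The model and its strata are constructed from an auxiliary datum $(G_1,X_1)$ as above, having the same adjoint datum as $(G,X)$. The construction, given in \cite[\S\S3.3--3.4]{Ki10}, \cite{KMP} and \cite[\S\S1.2, 2.3]{SZ}, has the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The maps $\cS_G\to\cS_{G^{\ad}}\leftarrow\cS_{G_1}$ are compatible with the Hecke actions, with $\Phi_j$ whenever it is defined, and with the Newton maps $x\mapsto b_x$.
\item\label{M2} There is a group $\mathscr A$, Deligne's group for $G_1$, through which the natural map $G_1(\Afp)\to G^{\ad}(\Afp)$ factors. It acts on $\cS_{G_1}$, extending the Hecke action and commuting with $\Phi_j$, and
\[
\cS_{G^{\ad}}=\cS_{G_1}\times^{\mathscr A}G^{\ad}(\Afp).
\]
(The references express both towers as induced from one connected component of the tower for $G_1$, which gives this formula.) The image of $G_1(\Afp)$ in $\mathscr A$ is normal, and the quotient is the cokernel of $G_1(\ZZ_{(p)})_+\to G^{\ad}(\ZZ_{(p)})^+$.
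\end{enumerate}
The signs $+$ denote the preimages of the identity component of $G^{\ad}(\RR)$. The cokernel in \ref{M2} is a torsion group. Indeed, the obstruction to lifting from $G^{\ad}(\ZZ_{(p)})$ to $G_1^{\der}(\ZZ_{(p)})$ is a homomorphism to $H^1_{\mathrm{fppf}}(\ZZ_{(p)},Z(G_1^{\der}))$, and this group is killed by the order of $Z(G_1^{\der})$.

\subsection{Review of trace formulas}

\begin{Th}[{Deligne's conjecture; Fujiwara \cite{Fu}, Varshavsky \cite[Thm.~1.2.2]{Va}}]\label{deligne}
Let $\pi_1,\pi_2:C\to S$ be finite morphisms of separated $\FF_q$-schemes of finite type, and let $\mathrm{Fr}$ be the $q$-Frobenius of $S$. For $n$ larger than a bound that depends only on $\pi_1$ and $\pi_2$, the correspondence $(\mathrm{Fr}^n\circ\pi_1,\pi_2)$ has finitely many fixed points, and the following holds. For every $\ell$-adic sheaf $\cF$ and every lift of this correspondence to $\cF$, the alternating trace on $H_c^*(S_{\overline{\FF}_q},\cF)$ is the sum of the traces on the stalks at the fixed points.
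\end{Th}

\begin{Th}[{Kisin--Shin--Zhu \cite[Thm.~1]{KSZ}, after Kottwitz \cite[Thm.~7.2]{Ko90}}]\label{whole}
For $n$ larger than a bound that depends on $K^p$ and $f^p$, and for every $\xi$,
\[
c(\xi)=\sum_{\cH\in\Eell(G)}\iota(G,H)\,\ST_e^H(h^p\,h_p\,h_{\infty,\xi}).
\]
Only finitely many pairs $(\cH,\gamma_H)$ give a non-zero term on the right.
\end{Th}

It matters for us that this bound does not involve $\xi$. This is what \cite{KSZ} proves: as explained after Theorem~1 there, $n$ is taken large in order to apply Deligne's conjecture, and the bound in Theorem \ref{deligne} is the same for all sheaves. The traces in \cite{KSZ} are taken on the generic fibre, and they equal $c(\xi)$ by \cite{LS}.

We need only two properties of the test functions. Both are read off from the identities that define them.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Let $\gamma_H\in H(\RR)$ be semisimple, and let $\mathbf 1$ be the trivial representation. Then
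\[
\SO_{\gamma_H}(h_{\infty,\xi})=\tr\xi(\gamma_H^G)\cdot\SO_{\gamma_H}(h_{\infty,\mathbf 1}),
\]
and this vanishes unless $\gamma_H$ is $(G,H)$-regular. See \cite[(7.4)]{Ko90} and \cite[Prop.~3.3.4, Rem.~3.3.5]{Mo}.
\item\label{H2} Let $\gamma_H\in H(\QQ_p)$ be semisimple and $(G,H)$-regular, with $\SO_{\gamma_H}(h_p)\ne0$. Then $N\delta\in\gamma_H^G$ for some
\[
\delta\in\mathcal G(\ZZ_{p^j})\,\mu_h(p^{-1})\,\mathcal G(\ZZ_{p^j}).
\]
Indeed, $\SO_{\gamma_H}(h_p)$ is a linear combination of twisted orbital integrals of the indicator function of this double coset, at elements with norm in $\gamma_H^G$. See \cite[(7.3)]{Ko90} and \cite[\S7.4]{KSZ}. For $\delta$ in the double coset, $\kappa([\delta])$ is the image of $\mu_h^{-1}$ \cite[Thm.~4.2]{RR}.
\end{enumerate}

\section{Proofs of Proposition A and Proposition B}\label{proofs}

\subsection{Slopes and truncation functions}
The cocharacter $m_g$ is due to Deligne \cite{De}. In any representation, its space of weight $a$ is the sum of the generalized eigenspaces of $g$ for the eigenvalues of valuation $a$. Hence $m_g$ does not depend on the choice of $T$, and it is compatible with homomorphisms, in particular with conjugation. The same description shows that $m_{g^r}=r\,m_g$. It also shows that $m_{gu}=m_g$ if $u$ commutes with $g$ and all eigenvalues of $u$ in a faithful representation have valuation $0$.

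The next two lemmas are well known. The first goes back to Manin; compare \cite[\S1.1]{Kr12}. In both, $M$ is a connected reductive group over $\QQ_p$.

\begin{Le}\label{norm}
If $\delta\in M(\QQ_{p^j})$, for any $j\ge1$, then $m_{N\delta}=j\,\nu_\delta$. In particular $\slp(g)=\nub([g])$ for $g\in M(\QQ_p)$.
\end{Le}
\begin{proof}
Let $V$ be a faithful representation. The operator $\varphi=\delta\sigma$ on $V\otimes\QQ_{p^j}$ has $\varphi^j=N\delta$. The isoclinic summand of slope $a$ contains a lattice $\Lambda$ with $\varphi^r\Lambda=p^{ra}\Lambda$, for some $r\geq1$ with $ra\in\ZZ$. Then $(N\delta)^r\Lambda=p^{jra}\Lambda$, so all eigenvalues of $N\delta$ on this summand have valuation $ja$. Thus $m_{N\delta}$ and $j\nu_\delta$ induce the same grading.
\end{proof}

\begin{Le}\label{smooth}
The map $\slp$ is locally constant on $M(\QQ_p)$.
\end{Le}
\begin{proof}
Choose dominant weights $\lambda_1,\dots,\lambda_r$ that span $X^*(T)_\QQ$. Let $V_1,\dots,V_r$ be the corresponding irreducible representations, defined over a finite extension of $\QQ_p$. If $\nu$ is the dominant representative of $\slp(g)$, then $\langle\lambda_i,\nu\rangle$ is the largest valuation of an eigenvalue of $g$ on $V_i$. So $\slp(g)$ is determined by the Newton polygons of $r$ characteristic polynomials. The Newton polygon of a monic polynomial with non-zero constant term does not change under a small perturbation of the coefficients.
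\end{proof}

By Lemma \ref{norm}, $\chi^{\cH}_{b,n}(g)$ depends only on $\slp(g)$. So $\chi^{\cH}_{b,n}$ is constant on geometric conjugacy classes, and it is locally constant by Lemma \ref{smooth}. Hence $h_p\chi^{\cH}_{b,n}$ is smooth and compactly supported, and for semisimple $\gamma_H\in H(\QQ_p)$ we have
\begin{equation}\label{truncate}
\SO_{\gamma_H}(h_p\chi^{\cH}_{b,n})=\chi^{\cH}_{b,n}(\gamma_H)\,\SO_{\gamma_H}(h_p).
\end{equation}
Since $f^{\cH}(\slp(\gamma_H))=\slp(\gamma_H^G)$ by construction, we also have
\begin{equation}\label{chi}
\chi^{\cH}_{b,n}(\gamma_H)=1\iff\slp(\gamma_H^G)=j\,\nub(b).
\end{equation}

\subsection{Slopes at a fixed point}

\begin{proof}[Proof of Proposition A]
We have $\kappa(b_x)=\kappa(b)$. By Lemma \ref{adjoint}, it is therefore enough to show that $\Phi_j(x)\gamma=x$ implies
\begin{equation}\label{fixedslope}
\slp(\gamma_\ell)^{\ad}=j\,\nub(b_x)^{\ad}.
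\end{equation}
We prove this for each of the three towers in \ref{M1} and for every $j$ such that $\Phi_j$ is defined. Replacing $(\gamma,j)$ by $(\gamma^r,rj)$ preserves the hypothesis and multiplies both sides of \eqref{fixedslope} by $r$. So we may take $j$ as divisible as we like.

\textit{Hodge type.} Let $x\in\cS_{G_1}$. Take $j$ such that Theorem \ref{kisin} applies and all endomorphisms of $A_x$ are defined over $\FF_{p^j}$. Since $\Phi_j(x)k=x=\Phi_j(x)\gamma$, the element $u=k^{-1}\gamma$ fixes $x$. Under $\alpha_x$ it is therefore induced by a unit of $\End(A_x)\otimes\ZZ_{(p)}$. It follows that $u_\ell$ commutes with $k_\ell$. It also follows that $u_\ell$ and $u_\ell^{-1}$ are integral over $\ZZ_{(p)}$, so that the eigenvalues of $u_\ell$ on $V$ have valuation $0$. By Theorem \ref{kisin} and Lemma \ref{norm},
\[
\slp(\gamma_\ell)=\slp(k_\ell)=\slp(N\delta_x)=j\,\nub(b_x).
\]

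\textit{Abelian type.} By \ref{M1} we may assume that $x\in\cS_{G^{\ad}}$ and $\gamma\in G^{\ad}(\Afp)$. We may also replace $(x,\gamma)$ by $(xg,g^{-1}\gamma g)$. By \ref{M2} we can thus assume that $x=[x_1,1]$ with $x_1\in\cS_{G_1}$. The hypothesis now reads $[\Phi_j(x_1),\gamma]=[x_1,1]$. This means that $\Phi_j(x_1)a=x_1$ for some $a\in\mathscr A$ with image $\gamma$. The cokernel in \ref{M2} is torsion, so some power $a^r$ is the image of an element $\gamma_1\in G_1(\Afp)$. Then $\Phi_{rj}(x_1)\gamma_1=x_1$, and $\gamma_1$ lifts $\gamma^r$. The Hodge type case and \ref{M1} give \eqref{fixedslope}.
\end{proof}

\subsection{Slopes of an endoscopic term}
The element $\delta_0$ below is Kottwitz's \cite[\S2]{Ko90}, and the idea of transporting its class to $H$ is taken from \cite[\S4.4]{Kel}. We do the transport through a torus, so that \eqref{criterion} follows from functoriality.

\begin{proof}[Proof of Proposition B]
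Take $\delta$ as in \ref{H2}. Then $\kappa([\delta])=\kappa(b)$, and $\slp(\gamma_H^G)=j\,\nub([\delta])$ by Lemma \ref{norm}. By Lemma \ref{adjoint} and \eqref{chi}, each of the conditions $\varepsilon_b(\gamma_H^G)=1$ and $\chi^{\cH}_{b,n}(\gamma_H)=1$ is equivalent to $[\delta]=b$. This proves the first assertion.

Now suppose that $[\delta]=b$. Let $T_H$ be an elliptic maximal $\QQ_p$-torus of $H^0_{\gamma_H}$. It is a maximal torus of $H$ and contains $\gamma_H$. As $G_{\QQ_p}$ is quasi-split, there is an admissible isomorphism $i:T_H\to T\subset G$ defined over $\QQ_p$ \cite[Cor.~2.2]{Ko82}. Put $\gamma_0=i(\gamma_H)$. Its centralizer $I$ in $G$ is connected, because $G^{\der}$ is simply connected. By $(G,H)$-regularity, $i$ matches the roots of $H^0_{\gamma_H}$ with those of $I$, and hence matches their centres. So $T$ is elliptic in $I$.

By \ref{I4} there is a $c\in G(L)$ with $c^{-1}(N\delta)c=\gamma_0$. Put $\delta_0=c^{-1}\delta\sigma(c)$. Since $\delta\sigma$ commutes with $N\delta$, its conjugate $\delta_0\sigma$ commutes with $\gamma_0$. As $\sigma(\gamma_0)=\gamma_0$, we get $\delta_0\in I(L)$. By \ref{I1} and Lemma \ref{norm},
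\[
j\,\nu_{\delta_0}=\Int(c^{-1})\circ m_{N\delta}=m_{\gamma_0},
\]
which is central in $I$. So \ref{I3} gives a $t\in T_H(L)$ with $[i(t)]=[\delta_0]=b$ in $B(G_{\QQ_p})$. The maps $f^{\cH}$ and $\psi^{\cH}$ are induced by $i$. By the functoriality in \ref{I1}, the class $b_H=[t]\in B(H_{\QQ_p})$ satisfies \eqref{criterion}.
\end{proof}

\section{Proof of Main Theorem by interpolation}\label{mainproof}

Write $f^p$ as a linear combination of finitely many double coset operators. Choose $n_0$ such that, for $n\ge n_0$, Theorem \ref{whole} holds and Theorem \ref{deligne} applies to each of these operators, both on $\Sb_{K^p}$ and on each of its finitely many strata. Fix $n\geq n_0$.

\subsection{The two sides as functions of $\xi$}

\textbf{Fixed points.} The operator of $K^pgK^p$ is given by the finite \'etale maps
\[
\pi_1,\pi_2:\Sb_{K^p\cap gK^pg^{-1}}\longrightarrow\Sb_{K^p}
\]
induced by $x\mapsto xg$ and $x\mapsto x$. A fixed point of $(\mathrm{Fr}^n\circ\pi_1,\pi_2)$ lifts to a point $x\in\cS_G$ with $\Phi_j(x)\gamma=x$, where $\gamma=gk$ for some $k\in K^p$.

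By hypothesis (2), the tower is a $K^p$-torsor over $\Sb_{K^p}$, and sections of $\cF_\xi$ are functions $v$ on the tower with $v(xk)=\xi(k_\ell)^{-1}v(x)$. The correspondence sends $v$ to $x\mapsto\xi(g_\ell)\,v(\Phi_j(x)g)$. At our fixed point the value is
\[
\xi(g_\ell)\,v(xk^{-1})=\xi(\gamma_\ell)\,v(x),
\]
so the trace on the stalk is $\tr\xi(\gamma_\ell)$; compare \cite[\S16]{Ko92}.

Let $Y$ be the finite set of fixed points, taken over all the double cosets in $f^p$. For $y\in Y$, let $w_y$ be the coefficient of its double coset, and let $\gamma_y\in G(\CC)$ be the element $\gamma_\ell$ just found. The fixed points on $\Sb_{K^p}(b)$ are the $y\in Y$ that lie in this stratum. By Proposition A, these are the $y$ with $\varepsilon_b(\gamma_y)=1$. Theorem \ref{deligne} now gives, for every $\xi$,
\begin{equation}\label{geometric}
c(\xi)=\sum_{y\in Y}w_y\tr\xi(\gamma_y),\qquad
c_b(\xi)=\sum_{y\in Y}w_y\,\varepsilon_b(\gamma_y)\tr\xi(\gamma_y).
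\end{equation}

\textbf{Endoscopic terms.} For a pair $z=(\cH,\gamma_H)$ as in Theorem \ref{whole}, choose $\gamma_z\in\gamma_H^G$ and put
\[
w_z=\iota(G,H)\,\tau(H)\,\bigl|(H_{\gamma_H}/H^0_{\gamma_H})(\QQ)\bigr|^{-1}\SO_{\gamma_H}(h^p\,h_p\,h_{\infty,\mathbf 1}).
\]
The set $Z$ of pairs with $w_z\ne0$ is finite. By Theorem \ref{whole} and \ref{H1}, for every $\xi$,
\begin{equation}\label{stable}
c(\xi)=\sum_{z\in Z}w_z\tr\xi(\gamma_z).
\end{equation}
Let $R_b(\xi)$ be the right side of the Main Theorem. By \ref{H1} and \eqref{truncate}, it is the sum of $w_z\,\chi^{\cH}_{b,n}(\gamma_H)\tr\xi(\gamma_z)$ over the $z\in Z$ with $\cH\in\Eell(G)_b$. For every $z\in Z$ we have $\SO_{\gamma_H}(h_p)\neq0$, and $\gamma_H$ is $(G,H)$-regular by \ref{H1}. So Proposition B applies, and gives
\begin{equation}\label{stableb}
R_b(\xi)=\sum_{z\in Z}w_z\,\varepsilon_b(\gamma_z)\tr\xi(\gamma_z).
\end{equation}

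\subsection{Completion of the proof}

\begin{Le}\label{interpolate}
For every finite set $\Sigma\subset G(\CC)$ there is a finite sum $\theta=\sum_\rho a_\rho\tr\rho$, with $a_\rho\in\CC$ and $\rho$ irreducible representations of $G^{\ad}$, such that $\theta=\varepsilon_b$ on $\Sigma$.
\end{Le}
\begin{proof}
Let $T$ be a maximal torus of $G^{\ad}_\CC$, with Weyl group $\Omega$. The semisimple part of the image of $g\in G(\CC)$ in $G^{\ad}(\CC)$ determines an $\Omega$-orbit in $T(\CC)$. Both $\varepsilon_b(g)$ and $\tr\rho(g)$ depend only on this orbit. Choose a regular function on $T$ that takes the required values on the finitely many orbits coming from $\Sigma$, and average it over $\Omega$. By highest weight theory, the irreducible characters span $\CC[T]^\Omega$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Lemma \ref{interpolate} to $\Sigma=\{\gamma_y:y\in Y\}\cup\{\gamma_z:z\in Z\}$. Each $\rho$ that occurs is defined over $\overline{\QQ}_\ell$. We use \eqref{geometric} and \eqref{stable} for the representations $\xi\otimes\rho$, and then \eqref{stableb}:
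\begin{align*}
c_b(\xi)&=\sum_{y\in Y}w_y\,\theta(\gamma_y)\tr\xi(\gamma_y)
=\sum_\rho a_\rho\,c(\xi\otimes\rho)\\
&=\sum_{z\in Z}w_z\,\theta(\gamma_z)\tr\xi(\gamma_z)=R_b(\xi).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{HKKP}
\addcontentsline{toc}{section}{References}
\small

\bibitem[BMS]{BMS} A.~Bertoloni Meli and S.~W.~Shin, \emph{The stable trace formula for Igusa varieties, II}, arXiv:2205.05462.

\bibitem[Bi]{Bi} B.~J.~Birch, \emph{How the number of points of an elliptic curve over a fixed prime field varies}, J. London Math. Soc. 43 (1968), 57--60.

\bibitem[CT]{CT} G.~Chenevier and O.~Ta\"ibi, \emph{Discrete series multiplicities for classical groups over $\ZZ$ and level 1 algebraic cusp forms}, Publ. Math. IH\'ES 131 (2020), 261--323.

\bibitem[De]{De} P.~Deligne, \emph{Le support du caract\`ere d'une repr\'esentation supercuspidale}, C. R. Acad. Sci. Paris 283 (1976), A155--A157.

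\bibitem[Fu]{Fu} K.~Fujiwara, \emph{Rigid geometry, Lefschetz--Verdier trace formula and Deligne's conjecture}, Invent. Math. 127 (1997), 489--533.

\bibitem[HKKP]{HKKP} J.~Huryn, K.~S.~Kedlaya, C.~Klevdal and S.~Patrikis, \emph{Compatibility of $F$-isocrystals on adjoint Shimura varieties}, arXiv:2505.04492.

\bibitem[Kel]{Kel} D.~Kelkar, \emph{Stable trace formula for Newton strata of Shimura varieties}, arXiv:2609.18665.

\bibitem[KMP]{KMP} W.~Kim and K.~Madapusi Pera, \emph{2-adic integral canonical models}, Forum Math. Sigma 4 (2016), e28.

\bibitem[Ki10]{Ki10} M.~Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010), 967--1012.

\bibitem[Ki17]{Ki17} M.~Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. 30 (2017), 819--914.

\bibitem[KSZ]{KSZ} M.~Kisin, S.~W.~Shin and Y.~Zhu, \emph{The stable trace formula for Shimura varieties of abelian type}, arXiv:2110.05381 (2021, revised November 2026). Numbers of the form 5.7.6 and 7.4 refer to the 2021 version.

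\bibitem[Ko82]{Ko82} R.~Kottwitz, \emph{Rational conjugacy classes in reductive groups}, Duke Math. J. 49 (1982), 785--806.

\bibitem[Ko85]{Ko85} R.~Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. 56 (1985), 201--220.

\bibitem[Ko86]{Ko86} R.~Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986), 365--399.

\bibitem[Ko90]{Ko90} R.~Kottwitz, \emph{Shimura varieties and $\lambda$-adic representations}, in Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, 1990, 161--209.

\bibitem[Ko92]{Ko92} R.~Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992), 373--444.

\bibitem[Ko97]{Ko97} R.~Kottwitz, \emph{Isocrystals with additional structure. II}, Compositio Math. 109 (1997), 255--339.

\bibitem[Kr12]{Kr12} A.~Kret, \emph{The trace formula and the existence of PEL type abelian varieties modulo $p$}, arXiv:1209.0264.

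\bibitem[Kr13]{Kr13} A.~Kret, \emph{The basic stratum of some simple Shimura varieties}, Math. Ann. 356 (2013), 487--518.

\bibitem[LS]{LS} K.-W.~Lan and B.~Stroh, \emph{Nearby cycles of automorphic \'etale sheaves, II}, in Cohomology of arithmetic groups, Springer Proc. Math. Stat. 245, 2018, 83--106.

\bibitem[Liu]{Liu} Y.~Liu, \emph{An automorphic description of the zeta function of the basic stratum of certain Kottwitz varieties}, arXiv:2411.01224.

\bibitem[Mo]{Mo} S.~Morel, \emph{On the cohomology of certain noncompact Shimura varieties}, Ann. of Math. Studies 173, Princeton University Press, 2010.

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[RR]{RR} M.~Rapoport and M.~Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. 103 (1996), 153--181.

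\bibitem[SZ]{SZ} X.~Shen and C.~Zhang, \emph{Stratifications in good reductions of Shimura varieties of abelian type}, Asian J. Math. 26 (2022); arXiv:1707.00439.

\bibitem[Sh]{Sh} S.~W.~Shin, \emph{A stable trace formula for Igusa varieties}, J. Inst. Math. Jussieu 9 (2010), 847--895.

\bibitem[St]{St} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.

\bibitem[Va]{Va} Y.~Varshavsky, \emph{A proof of a generalization of Deligne's conjecture}, Electron. Res. Announc. Amer. Math. Soc. 11 (2005), 78--88; arXiv:math/0505314. Full version: Geom. Funct. Anal. 17 (2007), 271--319.

\end{thebibliography}
\end{document}
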